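\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Pet}{\mathbf P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A short proof of positivity in Peterson Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldin, Mihalcea and Singh proved that the Schubert classes of Coxeter elements, suitably normalized, restrict to an integral basis of the equivariant cohomology of the Peterson variety, and that this basis has Graham positive structure constants. We give a short proof, for all Lie types and all Coxeter elements. Its one source of positivity is the divisor of an extremal Pl\"ucker coordinate on the closure of a Peterson cell. It does not use Graham's positivity theorem, equivariant localization, or a presentation of the cohomology ring.
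\end{abstract}
\maketitle

\section{Introduction}
Schubert classes on a flag manifold multiply with non-negative structure constants. In ordinary cohomology this holds because the constants count points, and in equivariant cohomology it is a theorem of Graham \cite{Gr}. Goldin, Mihalcea and Singh \cite{GMS} found the same behavior on the Peterson variety, a generally singular subvariety of the flag manifold which arose in quantum cohomology \cite{Ko96}. In this note we derive their theorem from the fact that a section of a line bundle has an effective divisor.

We begin with notation. Fix a connected complex semisimple group $G$ with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$, simple roots $\Delta$ and Weyl group $W$. For $I\subset\Delta$, write $w_I$ for the longest element of the parabolic subgroup $W_I$, and put $w_0=w_\Delta$. Choose non-zero simple root vectors $e_\alpha$, and let $G^e$ be the centralizer of $e=\sum_{\alpha\in\Delta}e_\alpha$. The \emph{Peterson variety} is
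\[
\iota:\Pet=\overline{G^e.w_0B}\hookrightarrow G/B .
\]
It is stable under the one-dimensional torus $S\subset T$ on which all simple roots restrict to the same character $t$. It is paved by affine cells $\Pet_I^\circ=\Pet\cap Bw_IB/B$, whose closures we denote by $\Pet_I$.

For each $I\subset\Delta$ choose a \emph{Coxeter element} $v_I$, that is, the product of the simple reflections of $I$ in some order. Let $\sigma_v\in H_S^{2\ell(v)}(G/B)$ be the class of the opposite Schubert variety $X^v=\overline{B^-vB/B}$, and set $p_I=\iota^*\sigma_{v_I}$. We prove the following two statements, which are \cite[Thms.~1.1 and 1.2]{GMS} together with the basis theorem of that paper.

\begin{thm}[Duality]\label{intro:duality}
The varieties $X^{v_I}$ and $\Pet_I$ meet in one point, with multiplicity $m(v_I)>0$, and
\[
\langle p_I,[\Pet_J]_S\rangle=m(v_I)\,\delta_{I,J}\qquad\text{for all }I,J\subset\Delta .
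\]
The classes $q_I=p_I/m(v_I)$ do not depend on the Coxeter elements, and they form a basis of $H^*_S(\Pet;\IZ)$ over $H^*_S(pt;\IZ)$.
\end{thm}

\begin{thm}[Positivity]\label{intro:positivity}
The structure constants defined by
\[
q_I\,q_J=\sum_K d_{I,J}^K\,q_K,\qquad\qquad p_I\,p_J=\sum_K c_{I,J}^K\,p_K
\]
are polynomials in $t$ with non-negative coefficients.
\end{thm}

The second expansion is taken over $\IQ[t]$, since the $c_{I,J}^K$ can have denominators \cite{Dr}.

Here is the argument. In a fundamental representation with highest weight $\varpi_\alpha$, the coordinate of weight $w_K\varpi_\alpha$ has no zero on the cell $\Pet_K^\circ$. Its divisor on $\Pet_K$ is therefore a non-negative combination of smaller cell closures. It follows that the hyperplane class $x_\alpha$ acts on the classes $[\Pet_K]_S$ by a matrix with entries in $\IZ_{\ge0}[t]$. For reasons of degree and support, both $p_I$ and $\prod_{\alpha\in I}x_\alpha$ are multiples of the class dual to $[\Pet_I]_S$, and the theorem follows.

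Several proofs of positivity are known. In type A there are positive combinatorial rules \cite{HT,GG}. In general type, the proof in \cite{GMS} applies Graham's theorem twice: to products of Schubert classes, and to the Schubert expansion of $[\Pet_K]_S$. The other proofs combine a Giambelli formula with a Monk rule, whose coefficients are first computed and then seen to be non-negative.
\begin{itemize}
\item Drellich \cite{Dr} obtains both rules over $\IC$, using the injectivity of localization, the formula of Andersen--Jantzen--Soergel and Billey, and a count of Betti numbers. It is noted in \cite{GS} that positivity follows. This route does not provide duality or the integral basis.
\item Goldin and Singh \cite{GS} prove explicit Chevalley, Monk and Giambelli formulae. They use the duality theorem, a comparison with the permutohedral variety, and results of Klyachko.
\item Gui, Jia, Yu, Zhang and Zhu \cite{GJYZZ} express all the structure constants through inverse Cartan matrices. They start from the formulae of \cite{GS} and the presentation of $H_S^*(\Pet;\IQ)$ in \cite{HHM}.
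\end{itemize}
In our proof the coefficients are heights and orders of vanishing, so their signs are known without computing them. The only fact we use about $\Pet$ is its affine paving, on which all of these proofs also rest. For completeness we prove it in Appendix \ref{app}. We do not recover the closed formulae just mentioned, nor the auxiliary result \cite[Thm.~5.2]{GMS} on Schubert expansions, which is no longer needed.

The closest precedent is the work of Abe, Horiguchi, Kuwata and Zeng \cite[\S4]{AHKZ}. In type A and in ordinary cohomology, they write the structure constants as normalized intersection numbers of nef divisors. An extension to other types, still non-equivariant and based on Drellich's Giambelli formula, is suggested in \cite[Rem.~5.4]{GMS}. That square-free monomials are dual to cell closures for reasons of support is also remarked in \cite[\S3]{GJYZZ}. Cutting with an extremal coordinate is the method of Chevalley for Schubert varieties \cite{Ch}, \cite[\S1.4]{Br}; see \cite{Kn} for related arguments on Bia{\l}ynicki-Birula strata. Our proof of duality shortens the one in \cite{GMS}, whose one-point intersection goes back to \cite{IT}. What we add is the observation that Chevalley's method, applied to Peterson cells, gives the full equivariant positivity theorem.

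\emph{Conventions.} Varieties are complex, reduced and irreducible. All (co)homology groups have integer coefficients unless stated otherwise.

\section{Equivariant (Co)Homology}\label{sec:coh}
We use Borel equivariant cohomology and equivariant Borel--Moore homology, as in \cite{Gr}. Let $R=H^*_S(pt)$. A character $\chi$ of $S$ is identified with $c_1^S(\IC_\chi)\in R$, so that $\IZ[t]\subset R\subset\IQ[t]$.

Let $X$ be a projective $S$-variety and $Z\subset X$ a closed $S$-stable subvariety. For $a\in H^{2d}_S(X)$ put
\[
\langle a,[Z]_S\rangle=\int_X a\cap[Z]_S\ \in\ H_S^{2(d-\dim Z)}(pt).
\]
This is zero if $d<\dim Z$. If $d=\dim Z$ it is an integer, equal to the non-equivariant pairing. We need three standard facts.

\smallskip
\noindent\textbf{(A) Pavings} (cf.\ \cite[Prop.~2.1]{Gr}). \emph{Suppose that $X$ is filtered by closed $S$-stable subsets whose successive differences are affine spaces $C_1,\dots,C_r$. Then $H^*_S(X)$ has an $R$-basis of classes $q_i\in H_S^{2\dim C_i}(X)$ with $\langle q_i,[\overline{C_j}]_S\rangle=\delta_{i,j}$. In particular, the $[\overline{C_j}]_S$ are linearly independent over $R$.}

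Indeed, the $[\overline{C_j}]$ form a basis of $H_*(X)$ by \cite[Ex.~19.1.11]{Fu}, so $H^*(X)$ has a dual basis and vanishes in odd degrees. The spectral sequence of the Borel fibration degenerates, and homogeneous lifts of the dual basis form an $R$-basis of $H_S^*(X)$. When the cells are ordered by dimension, the matrix of pairings of these lifts with the $[\overline{C_j}]_S$ is unitriangular. Inverting it gives the $q_i$.

\smallskip
\noindent\textbf{(B) Divisors.} \emph{Let $f$ be an invariant section of an equivariant line bundle $L$ on $X$, not identically zero on $Z$. Then}
\[
c_1^S(L)\cap[Z]_S=\sum_D\ord_D(f|_Z)\,[D]_S ,
\]
\emph{where $D$ runs over the irreducible components of the zero set of $f|_Z$. Each $D$ has codimension one in $Z$, and each order is a positive integer.}

This is \cite[\S2.5 and Prop.~19.1.2]{Fu}, applied to finite-dimensional approximations of the Borel construction. The orders are lengths of local rings, so $Z$ need not be normal.

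\smallskip
\noindent\textbf{(C) Intersections.} \emph{Let $X$ be smooth, and let $\eta_Y\in H_S^*(X)$ be the class of a closed $S$-stable subvariety $Y$. If $Y\cap Z=\emptyset$, then $\langle\eta_Y,[Z]_S\rangle=0$. If $Y$ and $Z$ have complementary dimensions and meet in one point, then $\langle\eta_Y,[Z]_S\rangle$ is their intersection multiplicity, a positive integer.}

The first claim holds because $\eta_Y$ restricts to zero on $X\setminus Y$. The second concerns the non-equivariant pairing, and is \cite[Prop.~8.2 and Cor.~19.2]{Fu}.

\section{Flag manifolds and Peterson varieties}
\subsection{Schubert cells}
The torus $S$ is the image of the cocharacter $h$ given by the sum of the positive coroots, which satisfies $\alpha(h)=2$ for all $\alpha\in\Delta$. An element $\lambda$ of the root lattice restricts to $S$ as $\hgt(\lambda)t$, where the height $\hgt(\lambda)$ is the sum of its coefficients in the basis $\Delta$.

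Let $U$ be the unipotent radical of $B$, and let $X_w^\circ=UwB/B$ be a Schubert cell. As $z\to0$, the action of $h(z)$ contracts $X_w^\circ$ to the point $wB$, which is thus its only $S$-fixed point. The closure of $X^\circ_w$ is the union of the cells $X_u^\circ$ with $u\le w$ in the Bruhat order. The variety $X^v$ contains $wB$ if $v\le w$, and is disjoint from $X_w^\circ$ otherwise. Finally $\ell(v_I)=|I|$, and by the subword property
\begin{equation}\label{eq:bruhat}
v_I\le w_J\iff I\subset J\iff w_I\le w_J .
\end{equation}

\subsection{Peterson cells}
The following is due to Tymoczko, Precup and B\u alibanu \cite{Ty,Pr,Ba}; see Appendix \ref{app}.

\begin{prop}\label{prop:paving}
The variety $\Pet$ is $S$-stable, and is the disjoint union of the sets $\Pet_I^\circ=\Pet\cap X_{w_I}^\circ$ for $I\subset\Delta$. Moreover $\Pet_I^\circ\cong\IC^{|I|}$.
\end{prop}

Since $\Pet_K$ lies in the closure of $X_{w_K}^\circ$, we get from \eqref{eq:bruhat} that
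\begin{equation}\label{eq:closure}
\Pet_K\subset\bigsqcup_{J\subset K}\Pet_J^\circ .
\end{equation}
Adding the cells in order of dimension therefore gives a filtration as in (A). From now on, $\{q_I\}_{I\subset\Delta}$ denotes the $R$-basis of $H^*_S(\Pet)$ dual to $\{[\Pet_I]_S\}_{I\subset\Delta}$. The next section shows that this agrees with the notation of the introduction.

\section{Duality}
\begin{lemma}\label{lem:support}
Let $a\in H_S^{2|I|}(\Pet)$, and suppose that $\langle a,[\Pet_K]_S\rangle=0$ whenever $I\not\subset K$. Then $a=\langle a,[\Pet_I]_S\rangle\,q_I$.
\end{lemma}
\begin{proof}
The coefficient of $q_K$ in $a$ is $\langle a,[\Pet_K]_S\rangle$. It vanishes for $I\not\subset K$ by hypothesis, and for $I\subsetneq K$ because $|I|<\dim\Pet_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:duality}]
By \eqref{eq:bruhat}, the variety $X^{v_I}$ misses $\Pet_J^\circ$ unless $I\subset J$. By \eqref{eq:closure}, it therefore misses $\Pet_K$ when $I\not\subset K$, and $Y=X^{v_I}\cap\Pet_I$ is contained in the affine space $\Pet_I^\circ$. Being projective, $Y$ is finite. The connected group $S$ then fixes it pointwise, so $Y\subset\{w_IB\}$. Conversely, $w_IB$ lies in $X^{v_I}$, and it lies in $\Pet_I$ as the limit of an $S$-orbit in $\Pet_I^\circ$.

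Thus $X^{v_I}$ and $\Pet_I$, which have complementary dimensions, meet in exactly one point. By (C) and the projection formula, $\langle p_I,[\Pet_K]_S\rangle$ is $0$ for $I\not\subset K$ and is $m(v_I)>0$ for $K=I$. Lemma \ref{lem:support} gives $p_I=m(v_I)\,q_I$, which proves all the assertions.
\end{proof}

\section{Positivity}
\subsection{Divisors of extremal coordinates}
Fix $\alpha\in\Delta$. Let $V=\bigoplus_\mu V_\mu$ be the irreducible representation of the simply connected cover of $G$ whose highest weight is the fundamental weight $\varpi=\varpi_\alpha$. The group $G$ acts on the space of lines $\mathbb P(V)$, and we have an equivariant morphism
\[
\pi:G/B\to\mathbb P(V),\qquad gB\mapsto gV_\varpi .
\]
We lift the action of $S$ from $\mathbb P(V)$ to $V$ by letting it act on $V_\mu$ through the character $(\mu-\varpi)|_S=-\hgt(\varpi-\mu)\,t$. This makes $L=\pi^*\mathcal O(1)$ an equivariant line bundle. Put $x_\alpha=\iota^*c_1^S(L)\in H_S^2(\Pet)$.

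\begin{lemma}\label{lem:chevalley}
If $\alpha\notin K$, then $x_\alpha\cap[\Pet_K]_S=0$. If $\alpha\in K$, then
\begin{equation}\label{eq:chevalley}
x_\alpha\cap[\Pet_K]_S=a_{\alpha,K}\,t\,[\Pet_K]_S+\sum_{\beta\in K}n_{\alpha,K}^\beta\,[\Pet_{K\setminus\{\beta\}}]_S
\end{equation}
for some integers $a_{\alpha,K}>0$ and $n_{\alpha,K}^\beta\ge0$.
\end{lemma}
\begin{proof}
Let $K$ be arbitrary, and set $a=a_{\alpha,K}=\hgt(\varpi-w_K\varpi)\ge0$. The projection of $V$ onto the weight line $V_{w_K\varpi}\cong\IC_{-at}$ is $S$-equivariant. It defines an invariant section $f$ of $L\otimes\IC_{-at}$, a bundle whose first Chern class on $\Pet$ is $x_\alpha-at$.

An element of $U$ changes a weight vector only by vectors of higher weight. Since $\pi(uwB)=uV_{w\varpi}$ for $u\in U$, it follows that
\begin{equation}\label{eq:nonzero}
f\text{ has no zero on }X_w^\circ\quad\text{if }w\varpi=w_K\varpi .
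\end{equation}
In particular $f$ has no zero on $\Pet_K^\circ$. By \eqref{eq:closure}, each irreducible component of the zero set of $f$ on $\Pet_K$ lies in some $\Pet_J$ with $J\subsetneq K$. The component has dimension $|K|-1$, so $|J|=|K|-1$ and it equals $\Pet_J$. Now (B) gives \eqref{eq:chevalley}, with the $n_{\alpha,K}^\beta$ the coefficients of the divisor of $f$ on $\Pet_K$.

If $\alpha\notin K$, then $W_K$ fixes $\varpi$. Hence $a=0$, and $f$ has no zero on $\Pet_K$ by \eqref{eq:closure} and \eqref{eq:nonzero}. So the right side of \eqref{eq:chevalley} vanishes. If $\alpha\in K$, then $w_K\alpha^\vee$ is a negative coroot, so $(w_K\varpi)(\alpha^\vee)\le0<\varpi(\alpha^\vee)$. Hence $w_K\varpi\ne\varpi$ and $a>0$.
\end{proof}

\subsection{The structure constants}
\begin{proof}[Proof of Theorem \ref{intro:positivity}]
Let $y$ be any monomial in the classes $x_\alpha$. By Lemma \ref{lem:chevalley}, the class $y\cap[\Pet_K]_S$ is a $\IZ_{\ge0}[t]$-combination of the classes $[\Pet_J]_S$. The integral of $[\Pet_J]_S$ is $1$ for $J=\emptyset$ and $0$ otherwise, so
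\begin{equation}\label{eq:monomial}
\langle y,[\Pet_K]_S\rangle\in\IZ_{\ge0}[t].
\end{equation}

Set $x_I=\prod_{\alpha\in I}x_\alpha$. If $I\not\subset K$, then one factor of $x_I$ annihilates $[\Pet_K]_S$. Lemma \ref{lem:support} and \eqref{eq:monomial} therefore give $x_I=N_I\,q_I$ for an integer $N_I\ge0$. By \eqref{eq:chevalley}, the coefficient of $[\Pet_I]_S$ in $x_I\cap[\Pet_I]_S$ is $\prod_{\alpha\in I}(a_{\alpha,I}\,t)\neq0$. So $x_I\ne0$, and $N_I>0$. Consequently
\[
d_{I,J}^K=\langle q_Iq_J,[\Pet_K]_S\rangle=\frac{\langle x_Ix_J,[\Pet_K]_S\rangle}{N_IN_J},
\qquad
c_{I,J}^K=\frac{m(v_I)\,m(v_J)}{m(v_K)}\,d_{I,J}^K ,
\]
and both have non-negative coefficients by \eqref{eq:monomial}.
\end{proof}

\begin{rem}
In fact $d_{I,J}^K$ is a non-negative \emph{integer} multiple of a power of $t$. It is a homogeneous element of $R$, and $R=\IZ[t]$ when $G$ is adjoint. In general $S$ acts on $\Pet$ through its image in the adjoint group, and the induced map on equivariant cohomology preserves $t$ and the dual basis.
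\end{rem}

\begin{example}
Let $G=SL_3$. A flag is given by a vector $v$ and a covector $\phi$, each up to scale, with $\phi(v)=0$. The surface $\Pet$ is cut out by $\phi(ev)=\phi_1v_2+\phi_2v_3=0$. In the chart $v_1=1$ this reads $\phi_2(v_3-v_2^2)=\phi_3v_2v_3$. For $\alpha=\alpha_1$ and $K=\Delta$ we have $a=2$ and $f=v_3$, and setting $v_3=0$ leaves $\phi_2v_2^2=0$. Thus
\[
x_1\cap[\Pet]_S=2t\,[\Pet]_S+[\Pet_{\{1\}}]_S+2\,[\Pet_{\{2\}}]_S ,
\]
and symmetrically for $x_2$. On the lines $\Pet_{\{i\}}$ we have $x_i\cap[\Pet_{\{i\}}]_S=t[\Pet_{\{i\}}]_S+[\Pet_\emptyset]_S$. Hence $q_{\{i\}}=x_i$, and
\[
x_1x_2=2q_\Delta,\qquad x_i^2=t\,x_i+q_\Delta,\qquad x_i\,q_\Delta=2t\,q_\Delta,\qquad q_\Delta^2=2t^2q_\Delta .
\]
\end{example}

\appendix
\section{The paving of the Peterson variety}\label{app}
We recall a proof of Proposition \ref{prop:paving}. Nothing here is new: the description of the cells follows \cite[\S6]{Ba}, and the final dimension argument is a variant of \cite[Lemma~7.1]{AT}; see also \cite[App.~A]{GMS}. Let $\Phi^+$ be the set of positive roots, and $\Phi_I^+$ the set of those in the span of $I$. Put
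\[
H=\operatorname{Lie}(B)\oplus\bigoplus_{\alpha\in\Delta}\g_{-\alpha},\qquad
Z=\{gB\in G/B\mid \Ad(g^{-1})e\in H\}.
\]
The closed set $Z$ is stable under $G^e$, and also under $S$, which rescales $e$. We prove the proposition for $Z$, and then show that $Z=\Pet$.

Suppose that $Z$ meets $X_w^\circ$. Then it contains the limit point $wB$, so $w^{-1}\Delta\subset\Phi^+\cup(-\Delta)$. Let $I=\Delta\cap(-w^{-1}\Delta)$. As $w^{-1}\Delta$ is linearly independent, each of its elements either lies in $-I$ or is a positive root outside the span of $I$. In both cases $w_I$ sends it to a positive root. Hence $w_Iw^{-1}\Delta\subset\Phi^+$, and $w=w_I$.

Let $U_I\subset U$ be the subgroup with Lie algebra $\mathfrak u_I=\bigoplus_{\beta\in\Phi_I^+}\g_\beta$. The map $u\mapsto uw_IB$ identifies $U_I$ with $X_{w_I}^\circ$. Put $e_I=\sum_{\alpha\in I}e_\alpha$. The difference $e-e_I$ lies in $\bigoplus_{\beta\in\Phi^+\setminus\Phi_I^+}\g_\beta$, a subspace of $H$ which is stable under $U_I$ and $w_I$. So $uw_IB\in Z$ if and only if
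\[
\Ad(u^{-1})e_I\in\mathfrak u_I\cap\Ad(w_I)H=\bigoplus_{\alpha\in I}\g_\alpha .
\]
Since $\Ad(u^{-1})e_I-e_I$ involves only roots of height at least two, this says that $u$ centralizes $e_I$. By Kostant \cite[\S5]{Ko59}, the centralizer of the principal nilpotent $e_I$ in the semisimple Lie algebra with simple roots $I$ has dimension $|I|$ and lies in $\mathfrak u_I$. Thus $Z\cap X_{w_I}^\circ$ is isomorphic to a complex unipotent group of dimension $|I|$, and hence to $\IC^{|I|}$.

Finally, $Z$ is the zero set of a section of the vector bundle $G\times^B(\g/H)$, which has rank $\dim G/B-|\Delta|$. Every irreducible component of $Z$ therefore has dimension at least $|\Delta|$. The only cell of that dimension is $(U\cap G^e).w_0B$, so this cell is dense in $Z$. Since it is contained in $G^e.w_0B\subset Z$, we conclude that $Z=\Pet$. \qed

\end{document}
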